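\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\lam{\lambda}
\def\del{\delta}
\def\be{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Def}{def}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Bregman's theorem for hyperbolic polynomials]{Tight bounds on the coefficients of stable partition functions: Bregman's theorem for hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bregman's theorem bounds the permanent of a $0/1$ matrix in terms of its row sums. It is the basic tight bound on a single coefficient of the monomer-dimer partition function. We prove that the same bound holds for the mixed form of every hyperbolic polynomial, and we determine all cases of equality. This is the upper bound counterpart of Gurvits's extension of the van der Waerden inequality.

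As applications, we obtain the Bregman--Minc inequality for mixed discriminants, and a tight upper bound on every coefficient of a homogeneous real stable polynomial in terms of the marginals of its Gibbs measure. The proof differentiates in one direction at a time and follows a potential that is linear in the characteristic polynomials of the remaining directions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $m_k(G)$ be the number of matchings of size $k$ in a graph $G$, so that $\sum_k m_k(G)\lam^k$ is the partition function of the monomer-dimer model. If $G$ is bipartite with $n$ vertices on each side, then the coefficient $m_n(G)$ is the permanent of its biadjacency matrix. The following theorem bounds this coefficient. Throughout we write
\[ \gamma(d)=(d!)^{1/d}\,. \]

\begin{theorem}[Bregman \cite{Bregman}]\label{thm:bregman}
An $n\times n$ matrix $A$ with entries in $\{0,1\}$ and row sums $d_1,\dots,d_n\ge1$ satisfies $\per A\le\prod_{u=1}^n\gamma(d_u)$.
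\end{theorem}

Unions of complete bipartite graphs $K_{d,d}$ attain equality, and much work has gone into finding out how far their extremality extends. Friedland, Krop and Markstr\"om \cite{FKM} conjectured that among $d$-regular graphs they maximize every $m_k$. Davies, Jenssen, Perkins and Roberts proved that they maximize the partition function \cite{DJPR17}, and then deduced from a stability theorem that they maximize almost all of its coefficients in large graphs \cite{DJPR18}. Davies, Jenssen and Perkins \cite{DJP} covered the remaining coefficients, again for large graphs. Theorem~\ref{thm:bregman} has also been extended to non-negative matrices by Soules \cite{Soules}, and to non-bipartite graphs by Kahn and Lov\'asz (see \cite{AF}).

All of these upper bounds concern graphs or matrices of scalars. The matching lower bounds are known in far greater generality: Gurvits \cite{GurvitsSTOC,Gurvits08} showed that the van der Waerden and Schrijver inequalities are consequences of real-rootedness alone. In this paper we show that the same is true of Bregman's theorem.

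A real homogeneous polynomial $p$ of degree $n$ on a real vector space is \emph{hyperbolic} with respect to a vector $\be$ if $p(\be)>0$ and, for every vector $X$, the polynomial $t\mapsto p(t\be-X)$ has only real roots \cite{Garding}. These $n$ roots are the \emph{eigenvalues} of $X$, and their sum is its \emph{trace} $\tr X$. Writing $D_X$ for the derivative in direction $X$, the \emph{mixed form} of $p$ is the number
\[ M_p(X_1,\dots,X_n)=D_{X_1}\cdots D_{X_n}p\,. \]
There are two basic examples. If $p=y_1\cdots y_n$ and $\be=(1,\dots,1)$, then the eigenvalues of a vector are its entries and $M_p$ is the permanent. If $p$ is the determinant on Hermitian matrices and $\be=I$, then eigenvalues have their usual meaning and $M_p$ is the \emph{mixed discriminant}
\[ \mathrm{D}(A_1,\dots,A_n)=\frac{\partial^n}{\partial x_1\cdots\partial x_n}\det(x_1A_1+\dots+x_nA_n)\,. \]

\begin{theorem}[Gurvits \cite{GurvitsSTOC,Gurvits08}]\label{thm:gurvits}
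Let $p$ be hyperbolic of degree $n$ with respect to $\be$. If $X_1,\dots,X_n$ have non-negative eigenvalues and trace $1$, and sum to $\be$, then $M_p(X_1,\dots,X_n)\ge p(\be)\,n!/n^n$.
\end{theorem}

To describe the extremal configurations for the upper bound, define the symmetric bilinear form $\langle X,Y\rangle=-D_XD_Y\log p(\be)$. For the determinant this is $\tr(XY)$. Call $(X_1,\dots,X_n)$ a \emph{block tuple} if $[n]$ can be partitioned into blocks so that, for each block $C$ and each $u\in C$,
\begin{itemize}
\item $|C|$ of the eigenvalues of $X_u$ equal $1$ and the others equal $0$, and
\item $\langle X_u,X_v\rangle=|C|$ for $v\in C$, while $\langle X_u,X_v\rangle=0$ for $v\notin C$.
\end{itemize}
For the permanent, block tuples are exactly the unions of balanced complete bipartite graphs. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p$ be hyperbolic of degree $n$ with respect to $\be$, and let $d_1,\dots,d_n$ be positive integers. Suppose that each of $X_1,\dots,X_n$ has all its eigenvalues in $[0,1]$, and that $\tr X_u\le d_u$ for all $u$. Then
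\[ M_p(X_1,\dots,X_n)\le p(\be)\prod_{u=1}^n\gamma(d_u)\,. \]
Equality holds if and only if $(X_1,\dots,X_n)$ is a block tuple and each $d_u$ is the size of the block containing $u$.
\end{theorem}

We believe that the question of a hyperbolic Bregman bound was first raised by Gurvits in the course of the work cited above. We know of no earlier proof even for the determinant, where the statement reads as follows.

\begin{cor}\label{cor:disc}
Let $A_1,\dots,A_n$ be Hermitian $n\times n$ matrices with $0\preceq A_u\preceq I$ and $\tr A_u\le d_u$, where the $d_u$ are positive integers. Then
\[ \mathrm D(A_1,\dots,A_n)\le\prod_{u=1}^n\gamma(d_u)\,. \]
Equality holds if and only if there is an orthogonal decomposition of $\mathbb C^n$ such that each $A_u$ is the orthogonal projection onto a summand of dimension $d_u$, and each summand of dimension $d$ is used $d$ times.
\end{cor}

The closest earlier result that we know of is due to Barvinok \cite{Barvinok}. He bounded the mixed discriminant of a well-conditioned doubly stochastic tuple by $n^{O(1)}e^{-n}$. Corollary~\ref{cor:ds} below gives the tight form of this bound, and needs no lower bound on the eigenvalues.

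Our second application is to partition functions. Let $Z(x)=\sum_\alpha c_\alpha x^\alpha$ be a non-zero homogeneous polynomial in $x_1,\dots,x_m$ with non-negative coefficients. It is \emph{stable} if it does not vanish when all its variables have positive imaginary part. Given fugacities $y\in(0,\infty)^m$, its Gibbs measure is the law of the random vector $\eta$ with
\[ \P(\eta=\alpha)=\frac{c_\alpha y^\alpha}{Z(y)}\,. \]
These are the homogeneous strongly Rayleigh measures \cite{BBL}, with integer coordinates allowed. They include the counts, by color, of the edges of a random spanning tree or of the points of a determinantal projection process. Each marginal $\eta_u$ is distributed as a sum of independent Bernoulli variables.

\begin{theorem}\label{thm:coef}
Let $\eta$ be drawn from the Gibbs measure of a homogeneous stable polynomial. Suppose that for each $u$ the Bernoulli parameters of $\eta_u$ are at most $q_u>0$, and that $\E\eta_u\le q_ud_u$ for a positive integer $d_u$. Then for every $\alpha$,
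\[ \P(\eta=\alpha)\le\prod_{u=1}^m\frac{\big(q_u\gamma(d_u)\big)^{\alpha_u}}{\alpha_u!}\,. \]
\end{theorem}

The bound is tight in a strong sense. If $\eta$ consists of independent multinomial vectors, so that each $\eta_u$ is binomial with parameters $d_u$ and $q_u$, then equality holds at every $\alpha$ in the support simultaneously.

The proofs of Theorem~\ref{thm:bregman} by Schrijver \cite{Schrijver} and Radhakrishnan \cite{Radha} expand the permanent into minors, which are again $0/1$ matrices. A general hyperbolic polynomial has no minors. Following Gurvits, we instead pass from $p$ to a derivative $D_{X_u}p$. The difficulty is that this turns integer eigenvalues into fractional ones, so the induction hypothesis must be extended to these without any loss. We read the eigenvalues of $X_v$ as the parameters of independent Bernoulli variables, and replace $\log\gamma(d_v)$ by the expectation of $\log\gamma$ at their sum. This potential responds linearly to differentiation. Euler's identity and the Cauchy--Schwarz inequality then show that some direction $X_u$ loses nothing. Averaging over the direction in this way is in the spirit of Schrijver's proof. As in \cite{MSS}, we use the Helton--Vinikov theorem to reduce statements about two directions to statements about matrices.

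We stress one limitation. The coefficients in Theorem~\ref{thm:coef} are those of a multivariate polynomial. For the univariate monomer-dimer partition function we generalize only the bound on the top coefficient, and we do not settle the conjecture of \cite{FKM} for small graphs.

\medskip
\paragraph{\bf Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:prob} collects the facts we need about hyperbolic polynomials and introduces the potential.
\item Section~\ref{sec:diff} proves Theorem~\ref{thm:main}, assuming one inequality about sums of Bernoulli variables.
\item Section~\ref{sec:coef} deduces Corollary~\ref{cor:disc}, Theorem~\ref{thm:coef} and some further bounds.
\item Section~\ref{sec:hier} places the results in the hierarchy of \cite{DJPR18} and states an open problem.
\item Section~\ref{sec:bern} proves the inequality about Bernoulli variables.
\end{itemize}

\section{Probabilistic properties of hyperbolic polynomials}\label{sec:prob}

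\subsection{Eigenvalues and derivatives}
Fix $p$, hyperbolic of degree $n$ with respect to $\be$. We regard a positive constant as hyperbolic of degree $0$. The only deep result we use is the following one, formerly the Lax conjecture.

\begin{theorem}[Helton and Vinikov \cite{HV}; see Lewis, Parrilo and Ramana \cite{LPR}]\label{thm:HV}
For any vectors $X,Y$ there are real symmetric $n\times n$ matrices $A,B$ such that
\[ p(t\be+sX+rY)=p(\be)\det(tI+sA+rB)\qquad\text{for all }t,s,r\in\R\,. \]
\end{theorem}

We say that $(A,B)$ \emph{represents} $(X,Y)$. The eigenvalues of $sX+rY$ are then those of $sA+rB$. Moreover
\[ \tr X=\tr A=\frac{D_Xp(\be)}{p(\be)}\,,\qquad \langle X,Y\rangle=\tr(AB)\,. \]
In particular the trace is linear, $\langle X,\be\rangle=\tr X$, and $\langle X,X\rangle$ is the sum of the squares of the eigenvalues of $X$. After an orthogonal conjugation we may take either one of $A,B$ to be diagonal.

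Let $\Lambda$ be the set of vectors with non-negative eigenvalues. The next lemma is standard.

\begin{lemma}\label{lem:basic}
The set $\Lambda$ is a convex cone, and the following hold.
\begin{enumerate}
\item If $X\in\Lambda$ and $\tr X=0$, then $D_Xp$ is the zero polynomial.
\item If $X\in\Lambda$ and $\tr X>0$, then $D_Xp$ is hyperbolic with respect to $\be$. The eigenvalues of any $Y$ with respect to $D_Xp$ lie between its least and greatest eigenvalues with respect to $p$.
\item If $X_1,\dots,X_m\in\Lambda$, then $p(x_1X_1+\dots+x_mX_m)$ has non-negative coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity follows from Theorem~\ref{thm:HV}, because positive semidefinite matrices form a convex cone. Let $X\in\Lambda$, and represent $(X,Y)$ by $(A,B)$ with $B=\operatorname{diag}(b_1,\dots,b_n)$. Then
\[ D_Xp(t\be-Y)=p(\be)\sum_iA_{ii}\prod_{j\ne i}(t-b_j)\,, \]
where the $A_{ii}$ are non-negative and sum to $\tr X$. This gives (1). If $\tr X>0$, then $\sum_iA_{ii}/(t-b_i)$ is non-zero for every complex $t$ outside $[\min b_i,\max b_i]$, which gives (2). By (1) and (2), every iterated derivative of $p$ in directions from $\Lambda$ is zero or hyperbolic. The derivatives of order $n$ are therefore non-negative, and (3) follows.
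\end{proof}

\subsection{The potential}
Suppose that $X$ has eigenvalues $a_1,\dots,a_n\in[0,1]$. Let $\xi$ be the sum of independent Bernoulli variables with these parameters, so that $\E\xi=\tr X$ and
\begin{equation}\label{eq:pgf}
\E z^\xi=\prod_i\big(1+(z-1)a_i\big)=\frac{p(\be+(z-1)X)}{p(\be)}\,.
\end{equation}
We write $\xi_i$ for the sum with the $i$th variable left out, and $\xi_{ij}$ for the sum with the $i$th and $j$th left out. For any function $w$ we have the size-biasing identity
\begin{equation}\label{eq:bias}
\sum_ia_i\,\E w(\xi_i+1)=\E[\xi\,w(\xi)]\,,
\end{equation}
in which the outcome $\xi=0$ contributes nothing.

Define
\[ g(0)=-1\,,\qquad g(k)=\log\gamma(k)\,,\qquad\Delta_k=g(k)-g(k-1)\qquad(k\ge1)\,. \]
The \emph{potential} of $X$ is
\[ \Phi_p(X)=\E g(\xi)\,. \]
We also set $\del_i=\E\Delta_{\xi_i+1}$. This is the partial derivative of $\E g(\xi)$ with respect to $a_i$, and
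\begin{equation}\label{eq:remove}
\E g(\xi)-\E g(\xi_i)=a_i\del_i\,.
\end{equation}

\begin{lemma}\label{lem:g}
For $k\ge1$ we have
\begin{equation}\label{eq:grec}
g(k)+(k-1)\Delta_k=\log k\,,
\end{equation}
as well as $\frac1{2k}\le\Delta_k\le\frac1k$ and $\Delta_{k+1}<\Delta_k$. For $k\ge2$ we also have
\begin{equation}\label{eq:gbounds}
\Delta_k\ge\frac1k-\frac{\log k}{2k(k-1)}\,,\qquad\Delta_k-\Delta_{k+1}\le\frac{\Delta_{k+1}}{k-1}\,.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:grec} restates $kg(k)-(k-1)g(k-1)=\log k$. We have $\Delta_1=1$. For $k\ge2$, put $L_k=\log k!-k\log k+k$. Then \eqref{eq:grec} gives
\[ \Delta_k=\frac1k-\frac{L_k-1}{k(k-1)}\,. \]
The standard estimates $e(k/e)^k\le k!\le e\sqrt k\,(k/e)^k$ say that $0\le L_k-1\le\frac12\log k$. This proves $\Delta_k\le1/k$ and the first inequality in \eqref{eq:gbounds}. Since $\log k\le k-1$, it also proves $\Delta_k\ge1/(2k)$.

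Subtracting \eqref{eq:grec} at $k$ from \eqref{eq:grec} at $k+1$ gives an identity which we write in two ways:
\begin{align*}
(k+1)(\Delta_k-\Delta_{k+1})&=2\Delta_k-\log(1+1/k)\,,\\
(k-1)(\Delta_k-\Delta_{k+1})&=2\Delta_{k+1}-\log(1+1/k)\,.
\end{align*}
The first right-hand side is positive because $2\Delta_k\ge1/k$. The second is at most $\Delta_{k+1}$ because $\log(1+1/k)\ge1/(k+1)\ge\Delta_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $X$ have eigenvalues in $[0,1]$.
\begin{enumerate}
\item If $\tr X\le d$ for a positive integer $d$, then $\Phi_p(X)\le g(d)$.
\item If the largest eigenvalue $a$ of $X$ satisfies $0<a<1$, then $\Phi_p(X/a)+\log a<\Phi_p(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:g} the piecewise linear extension of $g$ is increasing and concave, so (1) is Jensen's inequality. For (2), let $1\le c<1/a$ and let $\xi$ be the variable associated with $cX$. By \eqref{eq:bias} and Lemma~\ref{lem:g},
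\[ c\,\frac{d}{dc}\Phi_p(cX)=\E[\xi\Delta_\xi]\le\P(\xi\ge1)<1\,. \]
Divide by $c$ and integrate from $1$ to $1/a$.
\end{proof}

\section{Differentiation}\label{sec:diff}

We prove the following stronger form of Theorem~\ref{thm:main}, which is suited to induction.

\begin{theorem}\label{thm:strong}
Let $p$ be hyperbolic of degree $n$ with respect to $\be$, and let $X_1,\dots,X_n$ have eigenvalues in $[0,1]$. Then
\[ M_p(X_1,\dots,X_n)\le p(\be)\exp\Big(\sum_{u=1}^n\Phi_p(X_u)\Big)\,. \]
If equality holds, then every eigenvalue of every $X_u$ is $0$ or $1$.
\end{theorem}

\subsection{The effect of one derivative}
Let $X$ have eigenvalues $a_1,\dots,a_n\in[0,1]$. Let $\Gamma$ be the linear functional on polynomials in $z$ with $\Gamma[z^k]=g(k)$, and define
\[ \ell_X(Y)=\Phi_p(X)\tr Y-\frac{\Gamma\big[D_Yp(\be+(z-1)X)\big]}{p(\be)}\,. \]
This is a linear function of $Y$. If $Y\in\Lambda$ and $\tr Y>0$, then by Lemma~\ref{lem:basic} the eigenvalues of $X$ with respect to $D_Yp$ are again in $[0,1]$. Since $D_Yp(\be)=p(\be)\tr Y$, formula \eqref{eq:pgf} applied to $D_Yp$ gives
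\begin{equation}\label{eq:drop}
\Phi_{D_Yp}(X)=\Phi_p(X)-\frac{\ell_X(Y)}{\tr Y}\,.
\end{equation}

To compute $\ell_X(Y)$, represent $(X,Y)$ by $(A,B)$ with $A=\operatorname{diag}(a_1,\dots,a_n)$. Then
\begin{equation}\label{eq:mixture}
\frac{D_Yp(\be+(z-1)X)}{p(\be)}=\sum_iB_{ii}\prod_{j\ne i}\big(1+(z-1)a_j\big)=\sum_iB_{ii}\,\E z^{\xi_i}\,.
\end{equation}
As $\tr Y=\sum_iB_{ii}$, it follows from \eqref{eq:remove} that
\begin{equation}\label{eq:ell}
\ell_X(Y)=\sum_iB_{ii}\,a_i\del_i\,.
\end{equation}
When $Y=X$ we may take $B=A$, so $\ell_X(X)=\sum_ia_i^2\del_i$.

Suppose now that $\tau=\tr X>0$. We attach two numbers to $X$:
\begin{equation}\label{eq:SW}
S(X)=\sum_ia_i\sqrt{\del_i}>0\,,\qquad W(X)=\tau\big(\log\tau-\E g(\xi)\big)+\sum_ia_i^2\del_i\,.
\end{equation}
The first controls how much the potential of $X$ falls under differentiation.

\begin{lemma}\label{lem:CS}
If all eigenvalues of $Y$ are positive, then $D_Xp(Y)>0$ and
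\[ \ell_X(Y)\cdot\frac{D_Xp(Y)}{p(Y)}\ge S(X)^2\,. \]
\end{lemma}

\begin{proof}
In the representation above, $B$ is positive definite, so $(B^{-1})_{ii}\ge1/B_{ii}$ for each $i$. Therefore
\[ \frac{D_Xp(Y)}{p(Y)}=\tr(B^{-1}A)\ge\sum_i\frac{a_i}{B_{ii}}>0\,. \]
Multiply by \eqref{eq:ell} and apply the Cauchy--Schwarz inequality.
\end{proof}

The second number, $W(X)$, will be the cost of differentiating in the direction $X$. The next proposition compares the two. Its proof is elementary and is given in Section~\ref{sec:bern}.

\begin{prop}\label{prop:bern}
If $a_1,\dots,a_n\in[0,1]$ and $\max_ia_i=1$, then $W\le S^2$. Equality holds if and only if every $a_i$ is $0$ or $1$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:strong}}
We use induction on $n$. The case $n=0$ is trivial. Let $n\ge1$ and write $M=M_p(X_1,\dots,X_n)$. We may assume that $M>0$, and then $\tau_u=\tr X_u>0$ for every $u$ by Lemma~\ref{lem:basic}(1). We must show that the deficit
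\[ \Def=\sum_{v=1}^n\Phi_p(X_v)-\log\frac{M}{p(\be)} \]
is non-negative. If some $X_u$ has largest eigenvalue $a<1$, then replacing it by $X_u/a$ strictly decreases the deficit, by Lemma~\ref{lem:potential}(2). So for both assertions of the theorem we may assume that every $X_u$ has largest eigenvalue $1$.

Write $\ell_u$, $S_u$ and $W_u$ for $\ell_{X_u}$, $S(X_u)$ and $W(X_u)$. The polynomial $p_u=D_{X_u}p$ and the vectors $(X_v)_{v\ne u}$ satisfy the hypotheses of the theorem, by Lemma~\ref{lem:basic}(2). Their mixed form is $M$, and $p_u(\be)=\tau_up(\be)$. Let $\Def_u$ be their deficit, which is non-negative by induction. By \eqref{eq:drop},
\[ \Def-\Def_u=\Phi_p(X_u)-\log\tau_u+\frac1{\tau_u}\sum_{v\ne u}\ell_v(X_u)\,. \]
Multiplying by $\tau_u$, and adding and subtracting $\ell_u(X_u)$, we obtain
\begin{equation}\label{eq:step}
\tau_u(\Def-\Def_u)=\sum_{v=1}^n\ell_v(X_u)-W_u\,.
\end{equation}

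We now average over $u$. Put
\[ Y=\sum_{u=1}^n\frac{X_u}{S_u^2}\in\Lambda\,. \]
The polynomial $p(\sum_ux_uX_u)$ has non-negative coefficients, and its coefficient of $x_1\cdots x_n$ is $M>0$. Hence $p(Y)>0$, and all eigenvalues of $Y$ are positive. Define
\[ \pi_v=\frac{D_{X_v}p(Y)}{S_v^2\,p(Y)}\,. \]
Lemma~\ref{lem:CS} says that $\pi_v>0$ and $\ell_v(Y)\ge1/\pi_v$. Euler's identity gives $\sum_v\pi_v=D_Yp(Y)/p(Y)=n$. Therefore
\[ \sum_{v=1}^n\ell_v(Y)\ge\sum_{v=1}^n\frac1{\pi_v}\ge n\,. \]
Divide \eqref{eq:step} by $S_u^2$ and sum over $u$. Since each $\ell_v$ is linear, we get
\begin{equation}\label{eq:average}
\sum_{u=1}^n\frac{\tau_u}{S_u^2}(\Def-\Def_u)=\sum_{v=1}^n\ell_v(Y)-\sum_{u=1}^n\frac{W_u}{S_u^2}\ge\sum_{u=1}^n\Big(1-\frac{W_u}{S_u^2}\Big)\ge0\,,
\end{equation}
where the last step is Proposition~\ref{prop:bern}. As every $\Def_u$ is non-negative, so is $\Def$.

If $\Def=0$, then \eqref{eq:average} forces $\Def_u=0$ and $W_u=S_u^2$ for every $u$. By Proposition~\ref{prop:bern}, all eigenvalues are then $0$ or $1$. \qed

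\subsection{Proof of Theorem~\ref{thm:main}}
The inequality follows at once from Theorem~\ref{thm:strong} and Lemma~\ref{lem:potential}(1).

Suppose that equality holds. Then $\Def=0$ and $\Phi_p(X_u)=g(d_u)$ for all $u$. So the eigenvalues of $X_u$ are $0$ or $1$, and since $g$ is strictly increasing, exactly $d_u$ of them are $1$. We also saw that $\Def_u=0$ for every $u$. Hence, for $v\ne u$, the eigenvalues of $X_v$ with respect to $p_u$ are $0$ or $1$, and the associated variable is constant. By \eqref{eq:mixture}, this variable equals $d_v-1$ with probability $\langle X_u,X_v\rangle/d_u$ and equals $d_v$ otherwise. It follows that $\langle X_u,X_v\rangle\in\{0,d_u\}$, and by symmetry $\langle X_u,X_v\rangle\in\{0,d_v\}$.

Thus, for each pair $u,v$, either $\langle X_u,X_v\rangle=0$, or $d_u=d_v$ and $\langle X_u-X_v,X_u-X_v\rangle=0$. The form is positive semidefinite, so the second alternative is an equivalence relation. Let $C$ be the class of $u$ and let $d=d_u$. By \eqref{eq:ell} we have $\ell_v(X_u)=\Delta_{d_v}\langle X_u,X_v\rangle$, and $W_u=S_u^2=d^2\Delta_d$. The left-hand side of \eqref{eq:step} vanishes, so $|C|\,d\Delta_d=d^2\Delta_d$. Hence $|C|=d$, as required.

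Conversely, take a block tuple and choose a representative $X_C$ from each block $C$. If $u\in C$, then all eigenvalues of $X_u-X_C$ vanish. By Lemma~\ref{lem:basic}(1), we may replace $X_u$ by $X_C$ without changing the mixed form. By Theorem~\ref{thm:HV}, the polynomial $p(\sum_Cx_CX_C)$ has degree at most $|C|$ in $x_C$, because a matrix representing $X_C$ has rank $|C|$. This polynomial is homogeneous of degree $n=\sum_C|C|$, so it equals $p(E)\prod_Cx_C^{|C|}$, where $E=\sum_CX_C$. Finally,
\[ \langle E-\be,E-\be\rangle=n-2n+n=0\,, \]
so all eigenvalues of $E$ equal $1$ and $p(E)=p(\be)$. The mixed form is therefore $p(\be)\prod_C|C|!$, which is the bound in the theorem. \qed

\section{From mixed forms to coefficients}\label{sec:coef}

\subsection{Stable partition functions}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
Let $Z$ have degree $n$ and let $y$ be the vector of fugacities. For real $X$ and non-real $t$, the coordinates of $ty-X$ all lie in the same open half-plane, upper or lower. Hence $Z(ty-X)\ne0$, and $Z$ is hyperbolic with respect to $y$. If $X$ has non-negative coordinates and $t<0$, then $Z(ty-X)=(-1)^nZ(|t|y+X)\ne0$. So such a vector has non-negative eigenvalues.

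Let $Y_u$ be the vector with $u$th coordinate $y_u$ and all other coordinates $0$. Both $Y_u$ and $y-Y_u$ have non-negative coordinates, so the eigenvalues of $Y_u$ lie in $[0,1]$. Since
\[ \E z^{\eta_u}=\frac{Z(y+(z-1)Y_u)}{Z(y)}\,, \]
formula \eqref{eq:pgf} shows that these eigenvalues are the Bernoulli parameters of $\eta_u$. Thus $X_u=Y_u/q_u$ has eigenvalues in $[0,1]$ and trace at most $d_u$.

We may assume that $\sum_u\alpha_u=n$. Apply Theorem~\ref{thm:main} to the tuple in which each $X_u$ appears $\alpha_u$ times. This gives
\[ c_\alpha\prod_u\alpha_u!\Big(\frac{y_u}{q_u}\Big)^{\alpha_u}\le Z(y)\prod_u\gamma(d_u)^{\alpha_u}\,, \]
which rearranges to the required bound.
\end{proof}

To see that the bound is tight, partition $[m]$ into sets $C$ and take $Z=\prod_C\big(\sum_{u\in C}x_u\big)^{d_C}$. For $u\in C$, put $d_u=d_C$ and $q_u=y_u/\sum_{v\in C}y_v$. Every $\alpha$ in the support satisfies $\sum_{u\in C}\alpha_u=d_C$ for each $C$. It therefore has probability $\prod_Cd_C!\prod_uq_u^{\alpha_u}/\alpha_u!$, which is the bound of Theorem~\ref{thm:coef}.

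\subsection{Mixed discriminants}
Corollary~\ref{cor:disc} is Theorem~\ref{thm:main} for the determinant on the real vector space of Hermitian matrices. For the equality case, note that two orthogonal projections $A,B$ satisfy $\tr(AB)=0$ exactly when their ranges are orthogonal. They satisfy $\tr(AB)=\tr A=\tr B$ exactly when they are equal.

The bound of Soules \cite{Soules} for non-negative matrices now extends as well. Here we set $\gamma(0)=0$.

\begin{cor}\label{cor:soules}
If $A_u$ is positive semidefinite with eigenvalues $a_{u,1}\ge\dots\ge a_{u,n}$, then
\[ \mathrm D(A_1,\dots,A_n)\le\prod_{u=1}^n\sum_{j=1}^na_{u,j}\big(\gamma(j)-\gamma(j-1)\big)\,. \]
\end{cor}

\begin{proof}
Write $A_u=\sum_j(a_{u,j}-a_{u,j+1})\Pi_{u,j}$, where $a_{u,n+1}=0$ and $\Pi_{u,j}$ is an orthogonal projection of rank $j$. Expand by multilinearity, apply Corollary~\ref{cor:disc} to each term, and sum by parts.
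\end{proof}

Applying Corollary~\ref{cor:disc} to the matrices $dA_u$, and combining it with Theorem~\ref{thm:gurvits}, gives the following. The lower bound for mixed discriminants is from \cite{GurvitsDisc}.

\begin{cor}\label{cor:ds}
Let $d$ be a positive integer. Suppose that $0\preceq A_u\preceq I/d$ and $\tr A_u=1$ for each $u$, and that $A_1+\dots+A_n=I$. Then
\[ \frac{n!}{n^n}\le\mathrm D(A_1,\dots,A_n)\le\Big(\frac{d!}{d^d}\Big)^{n/d}\,. \]
The lower bound is attained for all $d\le n$, and the upper bound is attained whenever $d$ divides $n$.
\end{cor}

The two sides differ by a factor of at most $(e\sqrt d)^{n/d}$. In particular, if all eigenvalues are at most $\beta/n$ for a fixed $\beta\ge1$, then taking $d=\lfloor n/\beta\rfloor$ bounds the mixed discriminant by $n^{\beta/2+o(1)}e^{-n}$.

For a combinatorial example, color the edges of a connected multigraph on $n+1$ vertices with $n$ colors. Let $L$ be its reduced Laplacian, and let $L_u$ be that of color $u$. Suppose that $L_u\preceq L/d$ for each $u$, and that a uniform spanning tree contains one edge of each color in expectation. The matrices $A_u=L^{-1/2}L_uL^{-1/2}$ then satisfy the hypotheses of Corollary~\ref{cor:ds}. By the matrix-tree theorem, their mixed discriminant is the probability that the tree uses every color exactly once.

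\section{The hierarchy of extremal results for hyperbolic polynomials}\label{sec:hier}

Davies, Jenssen, Perkins and Roberts \cite{DJPR18} arrange extremal statements about partition functions into a hierarchy. It includes dominance of the top coefficient (\textbf{MAX}), dominance at every fugacity (\textbf{PART}), and dominance of all coefficients (\textbf{COEF}). Each of these three implies the one before it.

The hierarchy makes sense in the present setting. Let $p$ be hyperbolic of degree $n$, where $d$ divides $n$. Suppose that each of $X_1,\dots,X_n$ has $d$ eigenvalues equal to $1$ and the rest equal to $0$, and that $\sum_uX_u=d\be$. Define
\[ Z(\lam)=\frac1{p(\be)}\Big(\prod_{u=1}^n(1+\lam D_{X_u})\,p\Big)(\be)\,. \]
For $p=y_1\cdots y_n$ this is the matching polynomial of a $d$-regular bipartite graph. For the determinant it is, after a change of variable, the mixed characteristic polynomial of \cite{MSS}. The natural comparison is with the matching polynomial of $n/d$ copies of $K_{d,d}$,
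\[ Z^*(\lam)=\Big(\sum_{k=0}^d\binom dk^2k!\,\lam^k\Big)^{n/d}\,. \]
Theorem~\ref{thm:main} is the statement \textbf{MAX} for $Z$ and $Z^*$, together with uniqueness. We have not been able to prove the other two statements.

\begin{question}
Is $Z(\lam)\le Z^*(\lam)$ for all $\lam>0$? Is every coefficient of $Z$ at most the corresponding coefficient of $Z^*$?
\end{question}

For graphs, the first part is proved in \cite{DJPR17}, and the second is the bipartite case of the conjecture in \cite{FKM}. It would also be interesting to extend the stability version of Bregman's theorem in \cite{DJPR18} to this setting. The exact identity \eqref{eq:step} is a natural starting point.

\section{Proof of the inequality for Bernoulli sums}\label{sec:bern}

We prove Proposition~\ref{prop:bern}. Let $\tau=\E\xi$, let $\mu_i=\E\xi_i=\tau-a_i$, and let $J=\{i:a_i<1\}$. Some parameter equals $1$, so $\xi\ge1$ always. For the same reason, $\xi_i\ge1$ and $\mu_i\ge1$ for every $i\in J$. For $k\ge1$ define
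\[ \theta(k)=\log\Big(1+\frac1k\Big)-\Delta_k\,,\qquad\nu(k)=\frac{k(\Delta_k-\Delta_{k+1})^2}{4\Delta_{k+1}}\,. \]
We write $S^2-W$ as an entropy minus two error terms, and then estimate the three terms separately.

\subsection{An identity}
Put
\[ H=\E[\xi\log\xi]-\tau\log\tau\,,\qquad V=\sum_{i<j}a_ia_j\big(\sqrt{\del_i}-\sqrt{\del_j}\big)^2\,. \]

\begin{lemma}\label{lem:identity}
We have $\displaystyle S^2-W=H-\sum_{i\in J}a_i(1-a_i)\,\E\theta(\xi_i)-V$.
\end{lemma}

\begin{proof}
Expanding the squares gives $S^2=\tau\sum_ia_i\del_i-V$. Let $h(k)=\log k+\Delta_k$, which equals $g(k)+k\Delta_k$ by \eqref{eq:grec}. By \eqref{eq:bias} we have $\E g(\xi)+\sum_ia_i\del_i=\E h(\xi)$. So \eqref{eq:SW} gives
\begin{equation}\label{eq:SminusW}
S^2-W=\tau\,\E h(\xi)-\tau\log\tau-\sum_ia_i^2\del_i-V\,.
\end{equation}
Note that $h(k+1)-h(k)=\Delta_{k+1}+\theta(k)$. Conditioning on the $i$th Bernoulli variable,
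\[ \E h(\xi)=\E h(\xi_i+1)-(1-a_i)\big(\del_i+\E\theta(\xi_i)\big)\,, \]
where the last term is absent if $i\notin J$. Multiply by $a_i$, sum over $i$, and use \eqref{eq:bias} with $w=\log$:
\[ \tau\,\E h(\xi)=\E[\xi\log\xi]+\sum_ia_i^2\del_i-\sum_{i\in J}a_i(1-a_i)\,\E\theta(\xi_i)\,. \]
Substituting this into \eqref{eq:SminusW} proves the lemma.
\end{proof}

\subsection{Three estimates}

\begin{lemma}\label{lem:H}
We have $\displaystyle H\ge\sum_{i\in J}\frac{a_i(1-a_i)}{2(\mu_i+1)}$.
\end{lemma}

\begin{proof}
Let $F(x)=\int_0^1\log\big(1-s+sx/\tau\big)\,ds$. Then $(x-\tau)F(x)=x\log(x/\tau)-(x-\tau)$, so
\[ H=\E[(\xi-\tau)F(\xi)]=\sum_{i\in J}a_i(1-a_i)\,\E\big[F(\xi_i+1)-F(\xi_i)\big]\,. \]
The second equality comes from writing $\xi-\tau$ as a sum of centered Bernoulli variables. We now use, in turn, the inequality $\log b-\log(b-s)\ge s/b$, Jensen's inequality, and the bound $\tau\le\mu_i+1$:
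\begin{align*}
\E\big[F(\xi_i+1)-F(\xi_i)\big]&\ge\int_0^1\E\,\frac{s}{(1-s)\tau+s(\xi_i+1)}\,ds\\
&\ge\int_0^1\frac{s}{(1-s)\tau+s(\mu_i+1)}\,ds\ge\frac1{2(\mu_i+1)}\,.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:V}
We have $\displaystyle V\le\sum_{j\in J}a_j(1-a_j)\,\E\nu(\xi_j)$.
\end{lemma}

\begin{proof}
Fix distinct $i,j$, labeled so that $a_i\ge a_j$. Put $K=\xi_{ij}+1$, and let $b=\E\Delta_K$ and $c=\E\Delta_{K+1}$. Then $b\ge c>0$ by Lemma~\ref{lem:g}, and
\[ \del_i=b-a_j(b-c)\ge c\,,\qquad\del_j=b-a_i(b-c)\ge c\,. \]
Since $(a_i-a_j)^2\le1-a_j$, the Cauchy--Schwarz inequality gives
\[ \big(\sqrt{\del_i}-\sqrt{\del_j}\big)^2\le\frac{(a_i-a_j)^2(b-c)^2}{4c}\le(1-a_j)\,\E\frac{(\Delta_K-\Delta_{K+1})^2}{4\Delta_{K+1}}=(1-a_j)\,\E\frac{\nu(K)}K\,. \]
Summing over pairs,
\[ V\le\sum_{j\in J}a_j(1-a_j)\sum_{i\ne j}a_i\,\E\frac{\nu(\xi_{ij}+1)}{\xi_{ij}+1}\,. \]
The inner sum equals $\E\nu(\xi_j)$, by \eqref{eq:bias} applied to $\xi_j$.
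\end{proof}

\begin{lemma}\label{lem:numeric}
For every $k\ge1$ we have $\displaystyle\theta(k)+\nu(k)<\frac1{4(k+1)}$.
\end{lemma}

\begin{proof}
For $k\le4$ this is a direct calculation. The table gives the values rounded to four decimal places.
\[
\begin{array}{c|ccccc}
k&1&2&3&4&5\\\hline
\Delta_k&1&0.3466&0.2507&0.1973&0.1630\\
(k+1)\big(\theta(k)+\nu(k)\big)&0.0023&0.2317&0.1914&0.1655&
\end{array}
\]
Now let $k\ge5$. The trapezoid rule gives $\log(1+1/k)\le\frac1k-\frac1{2k(k+1)}$. Together with the first inequality in \eqref{eq:gbounds}, this yields
\[ (k+1)\theta(k)\le\frac{(k+1)\log k}{2k(k-1)}-\frac1{2k}\le\frac{3\log k-2}{4k}\le\frac34e^{-5/3}<0.15\,. \]
Here we used that $(3\log x-2)/(4x)$ is maximized at $x=e^{5/3}$. The second inequality in \eqref{eq:gbounds} and the bound $\Delta_{k+1}\le1/(k+1)$ yield
\[ (k+1)\nu(k)\le\frac{k}{4(k-1)^2}\le\frac5{64}<0.08\,. \]
The two bounds sum to less than $1/4$.
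\end{proof}

\subsection{Proof of Proposition~\ref{prop:bern}}
Fix $i\in J$. Since $\xi_{ij}\le\xi_i$, identity \eqref{eq:bias} applied to $\xi_i$ with $w(k)=1/k$ gives
\[ \mu_i\,\E\frac1{\xi_i+1}\le\sum_{j\ne i}a_j\,\E\frac1{\xi_{ij}+1}=\P(\xi_i\ge1)=1\,. \]
By Lemma~\ref{lem:numeric} and the fact that $\mu_i\ge1$,
\[ \E\big[\theta(\xi_i)+\nu(\xi_i)\big]<\frac1{4\mu_i}\le\frac1{2(\mu_i+1)}\,. \]
Lemmas~\ref{lem:identity}, \ref{lem:H} and~\ref{lem:V} together give
\[ S^2-W\ge\sum_{i\in J}a_i(1-a_i)\Big(\frac1{2(\mu_i+1)}-\E\big[\theta(\xi_i)+\nu(\xi_i)\big]\Big)\,. \]
The right-hand side is non-negative, and it is positive if some $a_i$ lies strictly between $0$ and $1$. If instead $d$ of the $a_i$ equal $1$ and the rest equal $0$, then \eqref{eq:grec} gives
\[ W=d\big(\log d-g(d)\big)+d\Delta_d=d^2\Delta_d=S^2\,. \]
This completes the proof. \qed

\end{document}
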